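\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Willmore Conjecture for the Helfrich Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the least Helfrich energy of a torus embedded in ${\bf R}^3$ for every value of the spontaneous curvature $c_o$. When $c_o$ does not have the sign preferred by round spheres, every closed embedded surface of positive genus satisfies $\int (H+c_o)^2\geq 2\pi^2$, and the constant is optimal. This extends the theorem of Marques and Neves, which is the case $c_o=0$. After a conformal change to the three-sphere, the energy splits into an area, a potential energy of the enclosed domain and a square. We show that these terms control the areas of all parallel surfaces.\\

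\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Willmore Conjecture, Spontaneous Curvature, Parallel Surfaces, Total Mean Curvature.

\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05, 53C42.
\end{abstract}

\section{Introduction}

The bending energy that Helfrich \cite{H} assigned to a lipid membrane $\Sigma$ is
\begin{equation*}
	\mathcal{H}_{a,c_o,b}[\Sigma]:=\int_\Sigma \left(a\left[H+c_o\right]^2+bK\right)d\Sigma\,,
\end{equation*}
where $H$ is the mean curvature, $K$ is the Gaussian curvature, and $a>0$, $c_o,b\in{\bf R}$ are material constants. On a closed surface the term in $K$ is topological, so it is enough to study $\mathcal{H}_{1,c_o,0}$. With our conventions a round sphere has zero energy exactly when its radius is $1/c_o$. For $c_o=0$ we obtain the Willmore energy. Willmore conjectured \cite{Wi}, and Marques and Neves proved \cite{MN}, that its least value on tori is $2\pi^2$.

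This paper answers the same question for $c_o\neq 0$. If $c_o>0$, rings of spheres joined by small necks have arbitrarily small energy, so the problem lies in the case $c_o<0$. There, the best lower bound we know of is due to Rupp and Scharrer \cite{RS}. They extended the Li-Yau inequality \cite{LY} to the Helfrich functional and deduced that embedded surfaces have energy greater than $4\pi$. This is optimal for spheres, but it does not detect the genus. The result of \cite{MN} cannot be applied directly either. The difference between the Helfrich and Willmore energies contains the term $2c_o\int H$, and the total mean curvature of an embedded surface can have either sign \cite{DHMT}.

We prove that, for $c_o\leq 0$, every closed embedded surface of positive genus satisfies
\begin{equation*}
	\mathcal{H}_{1,c_o,0}[\Sigma]\geq 2\pi^2\,.
\end{equation*}
The inequality is strict when $c_o<0$, and $2\pi^2$ is the infimum among tori (Theorem \ref{main} and Corollary \ref{inf}). For genus two or more, we do not determine the infimum.

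Our starting point is an idea of Palmer and P\'ampano \cite{PP}. They regard a surface of the upper half-space as a surface in ${\bf H}^3$ and complete a square. In this way its Helfrich energy is expressed through its regularized hyperbolic area, a gravitational potential energy of the enclosed domain, and the integral of $(\widehat{H}+c_oz)^2$. We do the same with ${\bf S}^3$ in place of ${\bf H}^3$ and find
\begin{equation*}
	\mathcal{H}_{1,c_o,0}[\Sigma]=\widehat{\mathcal{A}}[\Sigma]-2c_o\,\widehat{\mathcal{U}}[\Sigma]+\int_\Sigma\left(\widehat{H}+c_o\sigma\right)^2d\widehat{\Sigma}
\end{equation*}
for each round metric $\sigma^{-2}\lvert dX\rvert^2$. Here $\widehat{\mathcal{A}}$ is the spherical area and $\widehat{\mathcal{U}}$ is the integral of a positive weight over the enclosed domain.

The min-max theory of \cite{MN}, which we use without change, shows that for positive genus the supremum of the areas of the spherical parallel surfaces is at least $2\pi^2$. For $c_o=0$, these areas are bounded by the energy through an estimate of Ros \cite{R}. For $c_o<0$, the pointwise inequality behind that estimate fails on the concave part of the surface, where the square may vanish while the inner parallel surfaces expand. The new step in this paper is to show that the potential energy of the region they sweep out makes up for the loss.

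\section{Preliminaries}

Unless otherwise stated, $\Sigma\subset{\bf R}^3$ is a smooth, closed, connected and embedded surface, $\Omega$ is the bounded domain it encloses, and $\nu$ is the outward unit normal. The position vector is $X$, and the sign of the mean curvature is fixed by $\Delta X=2H\nu$. Thus a sphere of radius $R$ has $H=-1/R$. We write $\nabla$ and $\Delta$ for the gradient and Laplacian of $\Sigma$, and $\nabla'$ for the gradient of ${\bf R}^3$. If $\Sigma$ has genus $\mathfrak{g}$, the Gauss-Bonnet Theorem gives
\begin{equation}\label{GB}
	\mathcal{H}_{a,c_o,b}[\Sigma]=a\,\mathcal{H}_{1,c_o,0}[\Sigma]+4\pi b\,(1-\mathfrak{g})\,.
\end{equation}

For $\lambda>0$ and $p\in{\bf R}^3$, define
\begin{equation}\label{sigma}
	\sigma:=\frac{\lambda^2+\lvert X-p\rvert^2}{2\lambda}\,.
\end{equation}
Then $\widehat{g}:=\sigma^{-2}\lvert dX\rvert^2$ is a round metric of curvature one on ${\bf S}^3={\bf R}^3\cup\{\infty\}$. As $(\lambda,p)$ varies, the pairs $(\Sigma,\widehat{g})$ give, up to isometries, all the conformal images of $\Sigma$ in the unit sphere. A hat will indicate that a quantity is computed with $\widehat{g}$. In particular,
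\begin{equation}\label{hat}
	d\widehat{\Sigma}=\sigma^{-2}d\Sigma\,,\quad\quad d\widehat{V}=\sigma^{-3}dV\,,\quad\quad \widehat{H}=H\sigma+\partial_\nu\sigma\,.
\end{equation}

We will also use the function
\begin{equation*}
	w:=\frac{\lambda}{\sigma}=1-\cos\delta\in(0,2]\,,
\end{equation*}
where $\delta$ is the spherical distance to $\infty$. Note that $\sqrt{2w}$ is the chordal distance to $\infty$ in the unit sphere of ${\bf R}^4$. Along a geodesic of $\widehat{g}$ which avoids $\infty$ and is parameterized by arc length $s$, we therefore have
\begin{equation}\label{w}
	w'(s)\leq\sqrt{2w(s)}\,,\quad\quad\quad \sqrt{w(s)}-\sqrt{w(0)}\leq\sqrt{1-\cos s}\,.
\end{equation}
The first inequality follows from $w'\leq\sin\delta$. The second is the triangle inequality for chords.

For $t\in(-\pi,\pi)$, the \emph{parallel surface} $\Sigma_{\sigma,t}$ is the set of points whose signed $\widehat{g}$-distance to $\Sigma$ equals $t$, the distance being negative in $\Omega$. It may be singular or empty. We denote its two dimensional Hausdorff measure with respect to $\widehat{g}$ by $\lvert\Sigma_{\sigma,t}\rvert$. These sets contain the surfaces of the canonical family of Marques and Neves, whose result we need in the following form.

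\begin{theorem}[\cite{MN}]\label{MN}
	If $\Sigma$ has positive genus, then
	$$\sup_{\sigma,t}\,\lvert\Sigma_{\sigma,t}\rvert\geq 2\pi^2\,.$$
\end{theorem}

\begin{remark} This is the statement established in the proof of Theorem A of \cite{MN} (see also the exposition \cite{MN2}). There, the canonical family is completed by round spheres, and its width is shown to exceed $4\pi$. If the supremum of the areas is less than $8\pi$, the width is the area of an embedded minimal surface of positive genus in ${\bf S}^3$, which is at least $2\pi^2$ by Theorem B of \cite{MN}. The Willmore energy enters that argument only as an upper bound for the areas.
\end{remark}

\section{The Functional $\mathcal{G}_\sigma$}

For each function $\sigma$ as in \eqref{sigma}, we consider the spherical area $\widehat{\mathcal{A}}[\Sigma]:=\int_\Sigma d\widehat{\Sigma}$ and the potential energy
\begin{equation}\label{U}
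	\widehat{\mathcal{U}}[\Sigma]:=\int_\Omega\left(\frac{1}{\lambda\sigma}+\frac{1}{\sigma^2}\right)dV=\lambda\int_\Omega\left(\frac{1}{w^2}+\frac{1}{w}\right)d\widehat{V}\,.
\end{equation}
We combine them into the functional
\begin{equation*}
	\mathcal{G}_\sigma[\Sigma]:=\widehat{\mathcal{A}}[\Sigma]-2c_o\,\widehat{\mathcal{U}}[\Sigma]\,.
\end{equation*}
The next identity is the spherical counterpart of Theorem 3.1 of \cite{PP}, and its proof follows theirs with $\sigma$ in place of the height $z$.

\begin{theorem}\label{identity}
	For every $c_o\in{\bf R}$ and every $\sigma$ as in \eqref{sigma},
	\begin{equation}\label{equality}
		\mathcal{H}_{1,c_o,0}[\Sigma]=\mathcal{G}_\sigma[\Sigma]+\int_\Sigma\left(\widehat{H}+c_o\sigma\right)^2d\widehat{\Sigma}\,.
	\end{equation}
\end{theorem}
{\it Proof.\:} The Euclidean Hessian of $\sigma$ is $1/\lambda$ times the metric, and $\lVert\nabla'\sigma\rVert^2=2\sigma/\lambda-1$. On $\Sigma$ this gives
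$$\Delta\sigma=\frac{2}{\lambda}+2H\partial_\nu\sigma\,,\quad\quad\quad\lVert\nabla\sigma\rVert^2=\frac{2\sigma}{\lambda}-1-(\partial_\nu\sigma)^2\,,$$
and hence
$$\Delta(\ln\sigma)=2H\frac{\partial_\nu\sigma}{\sigma}+\frac{(\partial_\nu\sigma)^2}{\sigma^2}+\frac{1}{\sigma^2}\,.$$
Completing the square, we get
$$\left(H+c_o\right)^2=\left(H+c_o+\frac{\partial_\nu\sigma}{\sigma}\right)^2+\frac{1}{\sigma^2}-2c_o\frac{\partial_\nu\sigma}{\sigma}-\Delta(\ln\sigma)\,.$$
We integrate this over $\Sigma$. The last term contributes nothing, and by \eqref{hat} the first two give the integral in \eqref{equality} and $\widehat{\mathcal{A}}[\Sigma]$. Since
$$\nabla'\cdot\left(\frac{\nabla'\sigma}{\sigma}\right)=\frac{3}{\lambda\sigma}-\frac{2\sigma/\lambda-1}{\sigma^2}=\frac{1}{\lambda\sigma}+\frac{1}{\sigma^2}\,,$$
the Divergence Theorem shows that the remaining term gives $-2c_o\,\widehat{\mathcal{U}}[\Sigma]$. {\bf q.e.d.}
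\\

As an illustration, let $\Sigma$ be the sphere of radius $R$ centered at $p$, and take $\lambda=R$. On $\Sigma$ we have $\sigma=R$ and $\partial_\nu\sigma=1$, so that $\widehat{H}=0$, $\widehat{\mathcal{A}}=4\pi$ and $\widehat{\mathcal{U}}=4\pi R$. The right-hand side of \eqref{equality} is
$$4\pi-8\pi c_oR+4\pi c_o^2R^2=4\pi(1-c_oR)^2\,,$$
which is the energy of this sphere.

\begin{remark} If $c_o\leq 0$, then \eqref{equality} implies $\mathcal{H}_{1,c_o,0}\geq\widehat{\mathcal{A}}$. Taking $p\in\Sigma$ and letting $\lambda\to 0^+$ yields the bound $4\pi$ of \cite{RS}. The first term of \eqref{U} then tends to $2\int_\Omega\lvert X-p\rvert^{-2}dV$, a multiple of the concentrated volume introduced in that paper.
\end{remark}

\section{Parallel Surfaces and the Lower Bound}

Throughout this section we assume that $c_o\leq 0$, and we set $c:=-c_o$.

We begin with an inequality along a single geodesic. Below, $y^2$ will be the Jacobian of the inner normal flow at a concave umbilic point, and $\rho$ will be a normalized part of the weight in \eqref{U}.

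\begin{lemma}\label{geodesic}
	Let $m>0$ and $0\leq t\leq\arctan m$. Suppose that $w:[0,t]\longrightarrow(0,2]$ is smooth and satisfies \eqref{w}. Put $w_o:=w(0)$ and
	\begin{equation}\label{yrho}
		y(s):=\cos s+m\sin s\,,\quad\quad\quad\rho(s):=w_o\left(\frac{11}{12\,w(s)^2}+\frac{1}{w(s)}\right).
	\end{equation}
	Then
	$$\int_0^t\rho\,y^2\,ds\geq\int_0^t y\,ds\,.$$
\end{lemma}
{\it Proof.\:} On $[0,t]$ we have $y'\geq 0$, $y\geq 1$ and $y''=-y$. Define the Lipschitz functions
$$\eta:=\max\left\{1-\sqrt{w_o/w}\,,\,0\right\},\quad\quad\quad\chi:=3\eta^2-2\eta^3\,.$$
The product $\chi y'$ is non negative and vanishes at $s=0$. So it suffices to prove that, almost everywhere,
\begin{equation}\label{goal}
	\rho\,y^2-y\geq(\chi y')'=\chi'y'-\chi y\,.
\end{equation}
Almost everywhere on $\{w\leq w_o\}$ the right-hand side vanishes, and \eqref{goal} holds since $\rho\geq 1$. On $\{w>w_o\}$ we have
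$$1-\chi=\frac{w_o}{w}\,(1+2\eta)\,,\quad\quad\quad\chi'=3\eta\,\frac{w_o}{w}\,\frac{w'}{w}\,,$$
so \eqref{goal} is equivalent to
\begin{equation}\label{goal2}
	\left(1+\frac{11}{12\,w}\right)y^2\geq(1+2\eta)\,y+3\eta\,\frac{y'w'}{w}\,.
\end{equation}

We introduce the non negative quantities
$$\epsilon:=y-1\,,\quad\quad\gamma:=1-\cos s\,,\quad\quad B:=2y'\sin(s/2)=\sqrt{2\gamma}\,y'\,.$$
The identity $y\cos s-y'\sin s=1$ can be written as
$$B\cos(s/2)=y\cos s-1=\epsilon-y\gamma\,.$$
Since $s<\pi/2$, we have $y\cos s-1\leq\epsilon\cos s\leq\epsilon\cos(s/2)$ and $\cos(s/2)>7/10$. Therefore,
\begin{equation}\label{B}
	0\leq B\leq\epsilon\,,\quad\quad\quad y\gamma\leq\epsilon-\frac{7}{10}B\,.
\end{equation}

From \eqref{w} we get $\eta\leq\sqrt{\gamma/w}$ and $\eta\,y'w'/w\leq B/w$. Moreover, $w\leq 2$ gives $11/(12w)\geq 5/(6w)+1/24$. Hence \eqref{goal2} will follow from
\begin{equation}\label{quadratic}
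	\left(\frac{5}{6}y^2-3B\right)\frac{1}{w}-\frac{2y\sqrt{\gamma}}{\sqrt{w}}+y\left(\epsilon+\frac{y}{24}\right)\geq 0\,.
\end{equation}
This is a quadratic polynomial in $1/\sqrt{w}$. Its leading coefficient is positive, because
\begin{equation}\label{leading}
	\frac{5}{6}y^2-3B\geq\frac{5}{6}y^2-3\epsilon=\frac{5}{6}\left(y-\frac{9}{5}\right)^2+\frac{3}{10}\geq\frac{3}{10}\,.
\end{equation}
By \eqref{B}, its discriminant is non positive provided that
\begin{equation}\label{disc}
	\epsilon-\frac{7}{10}B\leq\left(\frac{5}{6}y^2-3B\right)\left(\epsilon+\frac{y}{24}\right).
\end{equation}
For fixed $y$, both sides of \eqref{disc} are affine in $B$, so we only need to check the values $B=\epsilon$ and $B=0$. For $B=\epsilon$, the inequality follows from \eqref{leading}. For $B=0$, we compute
$$\frac{5}{6}y^2\left(\epsilon+\frac{y}{24}\right)-\epsilon\geq\frac{5}{6}(1+2\epsilon)\left(\epsilon+\frac{1}{24}\right)-\epsilon=\frac{240\epsilon^2-14\epsilon+5}{144}>0\,.$$
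This proves \eqref{quadratic}, and with it the lemma. {\bf q.e.d.}
\\

We can now bound the parallel surfaces by the Helfrich energy. For $c_o=0$, the following estimate is the one obtained by Ros \cite{R} with the method of Heintze and Karcher \cite{HK}.

\begin{theorem}\label{parallel}
	Let $c_o\leq 0$. For every $\sigma$ as in \eqref{sigma} and every $t\in(-\pi,\pi)$,
	\begin{equation}\label{estimate}
		\lvert\Sigma_{\sigma,t}\rvert+\frac{\lvert c_o\rvert}{3}\int_\Omega\frac{dV}{\lambda^2+\lvert X-p\rvert^2}\leq\mathcal{H}_{1,c_o,0}[\Sigma]\,.
	\end{equation}
\end{theorem}
{\it Proof.\:} The second term of \eqref{estimate} equals $(c\lambda/6)\int_\Omega w^{-2}d\widehat{V}$. By \eqref{U} and Theorem \ref{identity}, the claim is thus equivalent to
\begin{equation}\label{claim}
	\lvert\Sigma_{\sigma,t}\rvert\leq\int_\Sigma\left(1+\left[\widehat{H}-c\sigma\right]^2\right)d\widehat{\Sigma}+2c\lambda\int_\Omega\left(\frac{11}{12\,w^2}+\frac{1}{w}\right)d\widehat{V}\,.
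\end{equation}

Let $G\subset\Sigma$ be the closed set of points $x$ for which the normal geodesic from $x$, followed up to the signed length $t$, realizes the distance from its endpoint to $\Sigma$. Every point of $\Sigma_{\sigma,t}$ is such an endpoint. By the area formula,
\begin{equation}\label{area}
	\lvert\Sigma_{\sigma,t}\rvert\leq\int_G\left(\cos t-\widehat{\kappa}_1\sin t\right)\left(\cos t-\widehat{\kappa}_2\sin t\right)d\widehat{\Sigma}\,,
\end{equation}
where $\widehat{\kappa}_1$ and $\widehat{\kappa}_2$ are the spherical principal curvatures. A minimizing geodesic has no focal point before its end, so both factors are non negative on $G$. Their product is at most $(\cos t-\widehat{H}\sin t)^2$.

Suppose first that $t\geq 0$. Where $\widehat{H}\geq 0$, we have $0\leq\cos t-\widehat{H}\sin t\leq 1$ on $G$. Where $\widehat{H}<0$, we have $(\cos t-\widehat{H}\sin t)^2\leq 1+\widehat{H}^2$. Writing $\widehat{H}_-:=\max\{-\widehat{H},0\}$, we obtain
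\begin{equation}\label{outer}
	\lvert\Sigma_{\sigma,t}\rvert\leq\int_\Sigma\left(1+\widehat{H}_-^{\,2}\right)d\widehat{\Sigma}\,.
\end{equation}
Since $\widehat{H}_-\leq\lvert\widehat{H}-c\sigma\rvert$, this implies \eqref{claim}.

Suppose now that $t=-\ell<0$. Fix $x\in G$ and follow the inward normal geodesic from $x$ for $s\in[0,\ell]$. Put
$$m:=\widehat{H}(x)\,,\quad\quad h:=c\,\sigma(x)=\frac{c\lambda}{w(x)}\,,\quad\quad\tau:=\frac{\widehat{\kappa}_1(x)-\widehat{\kappa}_2(x)}{2}\,,$$
and define $y$ and $\rho$ along this geodesic by \eqref{yrho}. The Jacobian of the normal flow is
$$J(s)=\left(\cos s+\widehat{\kappa}_1\sin s\right)\left(\cos s+\widehat{\kappa}_2\sin s\right)=y(s)^2-\tau^2\sin^2s\,,$$
and both factors are positive for $s<\ell$. We claim that
\begin{equation}\label{pointwise}
	J(\ell)\leq 1+(m-h)^2+2h\int_0^\ell\rho\,J\,ds\,.
\end{equation}

If $m\leq 0$, then $0\leq y(\ell)\leq 1$, so $J(\ell)\leq 1$ and \eqref{pointwise} holds. It also holds if $J(\ell)=0$. Assume then that $m>0$ and $J(\ell)>0$, so that $y>0$ on $[0,\ell]$. Since $(\sin s/y)'=1/y^2$, the quotient $J/y^2=1-\tau^2(\sin s/y)^2$ is non increasing. Therefore,
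\begin{equation}\label{theta}
	J\geq\theta\,y^2\quad\text{on }[0,\ell]\,,\quad\quad\text{where}\quad\theta:=\frac{J(\ell)}{y(\ell)^2}\in(0,1]\,.
\end{equation}
Let $\ell_o:=\min\{\ell,\arctan m\}$. The function $y$ has its maximum at $\arctan m$, so $y(\ell)\leq y(\ell_o)$. From $y''=-y$ we get $y^2+(y')^2=1+m^2$ and $\int_0^{\ell_o}y\,ds=m-y'(\ell_o)$. Consequently,
$$1+(m-h)^2+2h\int_0^{\ell_o}y\,ds=y(\ell_o)^2+\left(y'(\ell_o)-h\right)^2\geq y(\ell)^2\,.$$
We multiply by $\theta$ and apply Lemma \ref{geodesic} on $[0,\ell_o]$, followed by \eqref{theta}. This gives
\begin{eqnarray*}
	J(\ell)=\theta\,y(\ell)^2&\leq&1+(m-h)^2+2h\int_0^{\ell_o}\rho\,\theta\,y^2\,ds\\
	&\leq&1+(m-h)^2+2h\int_0^{\ell}\rho\,J\,ds\,,
\end{eqnarray*}
which is \eqref{pointwise}.

Finally, we integrate \eqref{pointwise} over $G$ and use \eqref{area}. The inward geodesic segments issuing from $G$ minimize the distance to $\Sigma$, so their interiors lie in $\Omega$ and are pairwise disjoint. On their union, $d\widehat{V}=J\,ds\,d\widehat{\Sigma}$ and
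$$2h\rho=2c\lambda\left(\frac{11}{12\,w^2}+\frac{1}{w}\right).$$
Hence the last term of \eqref{pointwise} contributes at most the last term of \eqref{claim}, and \eqref{claim} follows. {\bf q.e.d.}
\\

Together with the min-max bound of Section 2, this estimate gives our main result.

\begin{theorem}\label{main}
	Let $c_o\leq 0$ and let $\Sigma\subset{\bf R}^3$ be a closed embedded surface of positive genus. Then
	\begin{equation}\label{bound}
		\int_\Sigma\left(H+c_o\right)^2d\Sigma\geq 2\pi^2\,.
	\end{equation}
	If $c_o<0$, the inequality is strict.
\end{theorem}
{\it Proof.\:} Inequality \eqref{bound} follows from Theorems \ref{MN} and \ref{parallel}.

Suppose that $c>0$ and that equality holds. By Theorem \ref{MN}, there are $\lambda_j$, $p_j$ and $t_j$ such that $\lvert\Sigma_{\sigma_j,t_j}\rvert\to 2\pi^2$. The integral in \eqref{estimate} must then tend to zero, which forces $\lambda_j^2+\lvert p_j\rvert^2\to\infty$. Note that
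$$\sigma\geq\frac{1}{2}\sqrt{\lambda^2+\lvert X-p\rvert^2}\,,\quad\quad\quad\frac{\lVert\nabla'\sigma\rVert}{\sigma}\leq\frac{2}{\sqrt{\lambda^2+\lvert X-p\rvert^2}}\,.$$
Thus $\sigma_j\to\infty$ and $\nabla'\sigma_j/\sigma_j\to 0$ uniformly on compact sets. It follows that the spherical area of $\Sigma$ and the spherical diameter of $\Omega$ tend to zero. By \eqref{hat}, we also have $\widehat{H}/\sigma_j\to H$ uniformly on $\Sigma$.

If $t_j<0$ along a subsequence, then $t_j\to 0$ along it, because $\Sigma_{\sigma_j,t_j}$ is a nonempty subset of $\Omega$. By \eqref{area},
$$\lvert\Sigma_{\sigma_j,t_j}\rvert\leq 2\widehat{\mathcal{A}}[\Sigma]+2t_j^2\int_\Sigma\widehat{H}^2\,d\widehat{\Sigma}\longrightarrow 0\,,$$
which is a contradiction. Hence $t_j\geq 0$ for large $j$, and \eqref{outer} gives
$$2\pi^2\leq\int_\Sigma H_-^2\,d\Sigma\,,\quad\quad\quad H_-:=\max\{-H,0\}\,.$$
Now $H_-^2\leq(H-c)^2$, with strict inequality on the set $\{H<0\}$. This set is open and contains the points of $\Sigma$ farthest from the origin. So the last integral is less than $\mathcal{H}_{1,c_o,0}[\Sigma]=2\pi^2$, again a contradiction. {\bf q.e.d.}

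\begin{remark} For genus $\mathfrak{g}\geq 2$, we do not expect the constant in \eqref{bound} to be optimal. Shrinking a surface shows that the infimum of $\mathcal{H}_{1,c_o,0}$ is at most that of the Willmore energy in the same genus. We have proved that the two agree for $\mathfrak{g}=1$ and $c_o\leq 0$. Whether they agree for $\mathfrak{g}\geq 2$ is not decided by our argument.
\end{remark}

\section{Applications}

We now draw consequences of Theorem \ref{main} for four minimization problems.

\subsection{Toroidal Membranes.} We first compute the least energy of an embedded torus for all values of the parameters. The construction used for $c_o>0$ is the familiar one of joining spheres by catenoidal necks, and we include it for completeness.

\begin{cor}\label{inf}
	Among tori embedded in ${\bf R}^3$,
	$$\inf\mathcal{H}_{a,c_o,b}=\begin{cases}2\pi^2a&\text{if }c_o\leq 0\,,\\ 0&\text{if }c_o>0\,.\end{cases}$$
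	The infimum is attained if and only if $c_o=0$.
\end{cor}
{\it Proof.\:} By \eqref{GB}, we may assume that $a=1$ and $b=0$. Let $T$ be a torus of revolution whose radii are in the ratio $\sqrt{2}$. Its Willmore energy is $2\pi^2$, so for $\mu>0$,
$$\mathcal{H}_{1,c_o,0}[\mu T]=2\pi^2+2c_o\,\mu\int_TH\,d\Sigma+c_o^2\,\mu^2\int_Td\Sigma\,.$$
Letting $\mu\to 0^+$ and using Theorem \ref{main} proves all the assertions for $c_o\leq 0$.

For $c_o>0$, take four spheres of radius $1/c_o$ centered at the vertices of a square of side $2/c_o$. Near each of the four points of tangency, and in suitable cylindrical coordinates, two of the spheres are the graphs $z=\pm f(r)$, where $f(r)=c_or^2/2+O(r^4)$. For small $\varepsilon>0$, replace the part with $r\leq\varepsilon$ by the catenoid $r=\varepsilon^3\cosh(z/\varepsilon^3)$. On $\varepsilon\leq r\leq 2\varepsilon$, interpolate between the two positive profile functions with a cutoff.

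The interpolated profile is positive, and its first and second derivatives are $O(\varepsilon)$ and $O(1)$, respectively. We obtain an embedded torus on which $H+c_o$ is bounded independently of $\varepsilon$ and vanishes outside a set of area $O(\varepsilon^2)$. Hence the infimum is zero. It is not attained, since closed embedded surfaces of constant mean curvature are spheres \cite{A}. {\bf q.e.d.}

\subsection{Prescribed Total Mean Curvature.} The minimization of the Willmore energy with prescribed area and total mean curvature has been studied by Scharrer and West \cite{SW}. Our result gives a lower bound in the range where the total mean curvature has the sign opposite to that of a convex surface.

\begin{cor}
	Let $\Sigma$ be a closed embedded surface of positive genus and area $\lvert\Sigma\rvert$. If $\int_\Sigma H\,d\Sigma>0$, then
	$$\int_\Sigma H^2\,d\Sigma>2\pi^2+\frac{1}{\lvert\Sigma\rvert}\left(\int_\Sigma H\,d\Sigma\right)^2.$$
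\end{cor}
{\it Proof.\:} Apply Theorem \ref{main} with $c_o=-\lvert\Sigma\rvert^{-1}\int_\Sigma H\,d\Sigma<0$. {\bf q.e.d.}

\subsection{Alexandrov Immersed Surfaces.} Theorem \ref{main} cannot hold for all oriented immersions, since reversing the normal has the same effect as changing the sign of $c_o$. It does hold when the surface has an inside. Recall that an immersion of a closed connected surface $\Sigma$ is an \emph{Alexandrov immersion} if it extends to an immersion of a compact three-manifold $\Omega$ with $\partial\Omega=\Sigma$. We orient $\Sigma$ by the normal pointing out of $\Omega$.

\begin{cor}
	Theorem \ref{main} holds for Alexandrov immersed surfaces of positive genus.
\end{cor}
{\it Proof.\:} Suppose first that $\Sigma$ is embedded. The number of preimages of a point in $\Omega$ is zero near infinity and increases by one when $\Sigma$ is crossed in the direction $-\nu$. So $\nu$ is the outward normal, and Theorem \ref{main} applies.

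Otherwise, some point $p$ has $k\geq 2$ preimages in $\Sigma$, and we recover the bound of \cite{RS}. Indeed, the proof of Theorem \ref{identity} is unchanged if the volume integrals are taken over the manifold $\Omega$. As $\lambda\to 0^+$, the area $\widehat{\mathcal{A}}[\Sigma]$ tends to $4\pi k$. Therefore $\mathcal{H}_{1,c_o,0}[\Sigma]\geq 8\pi>2\pi^2$. {\bf q.e.d.}

\subsection{Surfaces Meeting a Plane Orthogonally.} We close by returning to the class of surfaces considered in \cite{PP}. The normal is taken to point out of the region enclosed by the surface and the plane.

\begin{cor}
	Let $\Sigma$ be a compact, connected, embedded surface whose interior lies in $\{z>0\}$ and which meets the plane $\{z=0\}$ orthogonally along its nonempty boundary. If $c_o\leq 0$ and $\Sigma$ is not a disc, then
	$$\mathcal{H}_{1,c_o,0}[\Sigma]\geq\pi^2\,.$$
	The constant is optimal for every $c_o\leq 0$.
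\end{cor}
{\it Proof.\:} Let $\Sigma$ have genus $\mathfrak{g}$ and $\mathfrak{b}$ boundary components. Its union with its mirror image is a closed embedded surface of class $\mathcal{C}^2$ and genus $2\mathfrak{g}+\mathfrak{b}-1\geq 1$, with twice the energy of $\Sigma$. We approximate it in $\mathcal{C}^2$ by smooth embedded surfaces and apply Theorem \ref{main}. For optimality, take the upper half of the torus $\mu T$ from the proof of Corollary \ref{inf}, placed with vertical axis and centered at the origin, and let $\mu\to 0^+$. {\bf q.e.d.}

\end{document}
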